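\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\FnH}{\mathcal{F}_n(H)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\title{Counting $H$-free graphs and hypergraphs without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many graphs on $n$ labeled vertices avoid a fixed graph $H$? Ferber, McKinley, and Samotij showed that if $H$ has a cycle and $\ex(n,H)=O(n^\alpha)$, then there are at most $2^{O(n^\alpha)}$ of them, and they extended this to uniform hypergraphs. Their proof combines a balanced supersaturation theorem with repeated applications of the hypergraph container lemma.

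We give a short, self-contained proof that uses neither. Each $H$-free hypergraph $J$ receives the weight $\lambda^{|J|}$, and an induction on the number of available edges compares the total weights at two values of $\lambda$. The edge on which we induct is found by sampling vertices and double counting.
\end{abstract}

\maketitle

\section{Introduction}

For a graph or uniform hypergraph $H$, let $\FnH$ be the family of $H$-free (hyper)graphs on $[n]=\{1,\dotsc,n\}$, and let the \emph{extremal number} $\ex(n,H)$ be the largest number of edges in a member of this family. Taking subgraphs of an extremal example, and listing edges one at a time, one sees that
\[
  2^{\ex(n,H)}\le|\FnH|\le 2^{O(\ex(n,H)\log n)}.
\]
For non-bipartite graphs $H$, Erd\H{o}s, Frankl, and R\"odl~\cite{EFR} proved that the lower bound has the right exponent asymptotically. Erd\H{o}s asked whether the logarithm can also be removed when $H$ is bipartite and has a cycle. Kleitman and Winston~\cite{KW} did this for $C_4$. Later, Balogh and Samotij~\cite{BS} and Morris and Saxton~\cite{MS} obtained bounds matching the classical upper estimates on $\ex(n,H)$ for complete bipartite graphs and even cycles, respectively. Ferber, McKinley, and Samotij~\cite{FMS} then showed that \emph{every} polynomial upper bound on the extremal number has an enumerative counterpart.

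\begin{thm}[\cite{FMS}]\label{thm:graphs}
Let $H$ be a graph with a cycle and let $\alpha,A>0$. If $\ex(n,H)\le An^\alpha$ for all $n$, then $|\FnH|\le 2^{Cn^\alpha}$ for all $n$, where $C=C(\alpha,A,H)$.
\end{thm}

In particular, $|\FnH|=2^{O(\ex(n,H))}$ whenever $H$ has a cycle and $\ex(n,H)=\Theta(n^\alpha)$. The hypergraph version involves the \emph{$r$-density}, which is defined for $r$-uniform $H$ with at least two edges (as we assume throughout) by
\[
  m_r(H)=\max\left\{\frac{e_F-1}{v_F-r}\colon F\subseteq H,\ v_F>r\right\}.
\]

\begin{thm}[\cite{FMS}]\label{thm:hyper}
Let $H$ be an $r$-uniform hypergraph, let $\alpha>r-1/m_r(H)$, and let $A>0$. If $\ex(n,H)\le An^\alpha$ for all $n$, then $|\FnH|\le 2^{Cn^\alpha}$ for all $n$, where $C=C(\alpha,A,H)$.
\end{thm}

The same paper has a companion result, for graphs and hypergraphs alike, which assumes only a lower bound on the extremal number.

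\begin{thm}[\cite{FMS}]\label{thm:infinite}
Let $H$ be an $r$-uniform hypergraph and let $\eps>0$. If $\ex(n,H)\ge\eps n^{r-1/m_r(H)+\eps}$ for all large $n$, then $|\FnH|\le 2^{C\ex(n,H)}$ for infinitely many $n$, where $C=C(\eps,H)$.
\end{thm}

Our purpose is to give a simpler proof of these theorems. All three follow from Theorem~\ref{thm:main} below. Its proof consists of three short lemmas and needs no tool beyond Jensen's inequality.

Section~\ref{sec:discussion} compares our argument with earlier ones and records where its ideas come from. Section~\ref{sec:counting} reduces the counting problem to finding one suitable edge, and Section~\ref{sec:super} finds that edge. Theorems~\ref{thm:graphs}--\ref{thm:infinite} are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} contains two by-products. To pass from Theorem~\ref{thm:hyper} to Theorem~\ref{thm:graphs}, the authors of~\cite{FMS} quote a lower bound on $\ex(n,H)$ due to Bohman and Keevash~\cite{BK}. We may do the same, but Appendix~\ref{sec:appendix} gives an elementary proof of the weak form that is needed.

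\section{Discussion}\label{sec:discussion}

The proof in~\cite{FMS} follows the plan of Morris and Saxton~\cite{MS} and has three stages. First, in every hypergraph with too many edges, one builds a collection of copies of $H$ that satisfies a system of codegree bounds. Second, one applies the container lemma of~\cite{BMS,ST} to this collection. Third, one repeats these steps, with parameters that change from round to round, and counts the leaves of the resulting tree. Jiang and Longbrake~\cite{JL} recovered the theorems from a more explicit version of the first stage. Short proofs of the container lemma, due to Campos and Samotij~\cite{CS} and to Nenadov and Pham~\cite{NP}, lighten the second. Each of these routes still constructs containers by an algorithm and then counts them over a sequence of scales.

We work instead with the polynomial $Z(\lambda)=\sum_{J\in\FnH}\lambda^{|J|}$, the partition function of the \emph{hard-core model}. For small $\lambda$ it is trivially close to $1$, and we want its value at $\lambda=1$. We show that multiplying $\lambda$ by a large constant $L$ multiplies $\log Z$ by only $O(\log L)$, up to an additive error that shrinks like a power of $\lambda$. This inequality is proved by deciding on one edge at a time, and it implies the theorem in a few lines. There are no codegree conditions to arrange and no fingerprints or containers to count.

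Several of the ingredients are borrowed. Applying the bound on $\ex(s,H)$ to a random induced subhypergraph, after deleting some edges, is the central idea of~\cite{FMS} and goes back to Erd\H{o}s and Simonovits~\cite{ES}. Lemma~\ref{lem:cover} is this idea, phrased in terms of covers as in~\cite{CS}. Branching on an element that is often blocked in the hard-core model is also taken from~\cite{CS}. The double counting in Lemma~\ref{lem:edge} is the switching argument of Campos and Cheng~\cite[Lemma~3.3]{CC}, who credit it to ChatGPT; it adapts the minimal fragments of Park and Pham~\cite{PP}. We prove all of these steps in full. What we believe to be new is Lemma~\ref{lem:counting}, which replaces the construction and iteration of containers, and the application of vertex sampling directly to fragments, which replaces balanced supersaturation.

\section{A counting lemma}\label{sec:counting}

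Fix $n$ and an $r$-uniform hypergraph $H$ with $h$ edges. We identify $r$-uniform hypergraphs on $[n]$, and copies of $H$ in them, with their edge sets. We write $G+e$ and $G-e$ for the addition and removal of an edge, and all logarithms are natural. For disjoint hypergraphs $B$ and $G$, let
\[
  Z_{B,G}(\lambda)=\sum_{\substack{J\subseteq G\\ B\cup J\text{ is $H$-free}}}\lambda^{|J|}.
\]
One should think of $B$ as the edges already chosen and of $G$ as those still undecided. The polynomial $Z$ above is the case where $B$ is empty and $G$ is complete. For every $e\in G$,
\begin{equation}\label{eq:split}
  Z_{B,G}(\lambda)=Z_{B,G-e}(\lambda)+\lambda Z_{B+e,G-e}(\lambda).
\end{equation}

\begin{lemma}\label{lem:counting}
Let $\delta\in(0,1)$, $\theta\in(0,1]$, and $N>0$. Suppose that for all $\lambda\in(0,1]$ and all disjoint $B$ and $G$ with $|G|>N\lambda^{\theta-1}$, some $e\in G$ satisfies
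\begin{equation}\label{eq:edge}
  Z_{B+e,G-e}(\lambda)\le(1-\delta)Z_{B,G-e}(\lambda).
\end{equation}
Then $\log Z(\lambda)\le CN\lambda^\theta$ for all $\lambda\in(0,1]$, where $C$ depends only on $\delta$ and $\theta$.
\end{lemma}

\begin{proof}
Choose a positive integer $k$ so large that $L=(1-\delta)^{-k}$ satisfies $L^\theta\ge2(k+1)$. We claim that for all $\lambda\in(0,1]$ and all disjoint $B$ and $G$,
\begin{equation}\label{eq:compare}
  Z_{B,G}(L\lambda)\le Z_{B,G}(\lambda)^{k+1}\exp(LN\lambda^\theta).
\end{equation}
We fix $\lambda$ and use induction on $|G|$. If $B$ contains a copy of $H$, then both sides vanish, so we may assume that $Z_{B,G}(\lambda)\ge1$. If $|G|\le N\lambda^{\theta-1}$, then \eqref{eq:compare} holds because $Z_{B,G}(L\lambda)\le(1+L\lambda)^{|G|}\le\exp(LN\lambda^\theta)$. Otherwise, take $e$ as in~\eqref{eq:edge} and put $a=Z_{B,G-e}(\lambda)$ and $b=Z_{B+e,G-e}(\lambda)$, so that $Lb^k\le a^k$. By~\eqref{eq:split} and the inductive hypothesis,
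\[
  \frac{Z_{B,G}(L\lambda)}{\exp(LN\lambda^\theta)}\le a^{k+1}+L\lambda b^{k+1}\le a^k(a+\lambda b)\le(a+\lambda b)^{k+1}=Z_{B,G}(\lambda)^{k+1}.
\]
This proves the claim.

Now let $\Phi$ be the supremum of $\lambda^{-\theta}\log Z(\lambda)$ over $\lambda\in(0,1]$. It is finite, since $0\le\log Z(\lambda)\le\lambda n^r$. Applying~\eqref{eq:compare} with $\lambda/L$ in place of $\lambda$ gives
\[
  \log Z(\lambda)\le\big((k+1)\Phi+LN\big)(\lambda/L)^\theta\le(\Phi/2+LN)\lambda^\theta
\]
for all $\lambda\in(0,1]$. Hence $\Phi\le\Phi/2+LN$, that is, $\Phi\le2LN$.
\end{proof}

\section{Supersaturation}\label{sec:super}

In this section we verify the hypothesis of Lemma~\ref{lem:counting} and so obtain the following weighted form of the general counting theorem of~\cite{FMS}.

\begin{thm}\label{thm:main}
Let $H$ be an $r$-uniform hypergraph, let $r-1/m_r(H)<\alpha\le r$, and put $\theta=1-(r-\alpha)m_r(H)$. Suppose that $n$ and $M>0$ satisfy
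\begin{equation}\label{eq:hyp}
  \ex(s,H)\le M(s/n)^\alpha\qquad\text{for all }s\in[n].
\end{equation}
Then $Z(\lambda)\le\exp(CM\lambda^\theta)$ for all $\lambda\in(0,1]$, where $C$ depends only on $\alpha$ and $H$. In particular, $|\FnH|\le\exp(CM)$.
\end{thm}

The last conclusion also holds for $\alpha>r$, because \eqref{eq:hyp} then remains true with $\alpha$ replaced by~$r$. For the rest of the section we assume the hypotheses of the theorem. Note that $\theta\in(0,1]$, and that $\alpha>0$ since $m_r(H)\ge1/r$.

A \emph{cover} of $G$ is a family $\cS$ of nonempty sets of edges, each contained in a copy of $H$, such that every copy of $H$ in $G$ contains a member of $\cS$. The only form of supersaturation we need is that covers of a large hypergraph are heavy.

\begin{lemma}\label{lem:cover}
If $\lambda\in(0,1]$ and $|G|\ge2r^rM\lambda^{\theta-1}$, then every cover $\cS$ of $G$ satisfies
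\[
  \sum_{S\in\cS}\lambda^{|S|-1}\ge\frac{|G|}{2}.
\]
\end{lemma}

\begin{proof}
Let $R$ contain each vertex of $[n]$ independently with probability $q=\lambda^{m_r(H)}$. Each $S\in\cS$ spans at least $r+(|S|-1)/m_r(H)$ vertices, so it lies in $G[R]$ with probability at most $q^r\lambda^{|S|-1}$. Deleting one edge from each member of $\cS$ that lies in $G[R]$ leaves an $H$-free hypergraph on $R$. Therefore
\[
  q^r|G|-q^r\sum_{S\in\cS}\lambda^{|S|-1}\le\Ex\big[\ex(|R|,H)\big].
\]
We have $\ex(s,H)=0$ for $s<r$ and $(s/r)^r\le\binom sr$ for $s\ge r$. Thus \eqref{eq:hyp}, the concavity of $x\mapsto x^{\alpha/r}$, and the bound $\Ex\binom{|R|}{r}\le(qn)^r$ give
\[
  \Ex\big[\ex(|R|,H)\big]\le M\left(\frac rn\right)^\alpha\Ex\left[\binom{|R|}{r}^{\alpha/r}\right]\le r^rMq^\alpha=q^r\cdot r^rM\lambda^{\theta-1}\le q^r\cdot\frac{|G|}{2}.
\]
The lemma follows from the two displays.
\end{proof}

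\begin{lemma}\label{lem:edge}
If $\lambda\in(0,1]$, and $B$ and $G$ are disjoint with $|G|\ge2r^rM\lambda^{\theta-1}$, then some $e\in G$ satisfies~\eqref{eq:edge} with $\delta=2^{-h}$.
\end{lemma}

\begin{proof}
Let $\cA$ be the family of all $J\subseteq G$ such that $B\cup J$ is $H$-free. A \emph{fragment} of $J\in\cA$ is an inclusion-minimal set $S\subseteq G\setminus J$ with $J\cup S\notin\cA$. A fragment is nonempty and, by minimality,
\begin{equation}\label{eq:minimal}
  \text{every copy of $H$ in $B\cup J\cup S$ contains $S$.}
\end{equation}
If $E$ is a copy of $H$ in $G$, then $E\setminus J$ contains a fragment of $J$. So the fragments of $J$ form a cover of $G$. Apply Lemma~\ref{lem:cover} to this cover, multiply by $\lambda^{|J|}$, and sum over $J\in\cA$. This gives
\begin{equation}\label{eq:lower}
  \sum_{(J,S)}\lambda^{|J|+|S|-1}\ge\frac{|G|}{2}\,Z_{B,G}(\lambda),
\end{equation}
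where the sum is over all $J\in\cA$ and all fragments $S$ of $J$.

For each such pair, pick an edge $e\in S$ and let $I=(J\cup S)-e$. Then $|I|=|J|+|S|-1$, and $I\in\cA$ but $I+e\notin\cA$. A given pair $(I,e)$ arises from at most $2^{h-1}$ pairs $(J,S)$. Indeed, fix one copy of $H$ in $B\cup(I+e)$. By~\eqref{eq:minimal}, $S$ is a subset of this copy that contains $e$, and $S$ determines $J=(I+e)\setminus S$. For fixed $e$, the sum of $\lambda^{|I|}$ over all $I\in\cA$ with $I+e\notin\cA$ equals $Z_{B,G-e}(\lambda)-Z_{B+e,G-e}(\lambda)$. Hence \eqref{eq:lower} implies that
\[
  2^{h-1}\sum_{e\in G}\big(Z_{B,G-e}(\lambda)-Z_{B+e,G-e}(\lambda)\big)\ge\frac{|G|}{2}\,Z_{B,G}(\lambda).
\]
Some term of the sum is therefore at least $2^{-h}Z_{B,G}(\lambda)\ge2^{-h}Z_{B,G-e}(\lambda)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:edge}, we may apply Lemma~\ref{lem:counting} with $\delta=2^{-h}$ and $N=2r^rM$. Finally, $|\FnH|=Z(1)$.
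\end{proof}

\section{Proofs of Theorems~\ref{thm:graphs}, \ref{thm:hyper}, and~\ref{thm:infinite}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Condition~\eqref{eq:hyp} holds with $M=An^\alpha$, so Theorem~\ref{thm:main} applies.
\end{proof}

For graphs, the assumption on $\alpha$ is automatic, because every graph $H$ with a cycle satisfies
\begin{equation}\label{eq:unbounded}
  \ex(n,H)/n^{2-1/m_2(H)}\to\infty\qquad\text{as }n\to\infty.
\end{equation}
This follows from the work of Bohman and Keevash~\cite{BK}, who gain a power of $\log n$. It is also proved in Appendix~\ref{sec:appendix}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By~\eqref{eq:unbounded}, the bound $\ex(n,H)\le An^\alpha$ forces $\alpha>2-1/m_2(H)$. Now apply Theorem~\ref{thm:hyper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $\alpha=r-1/m_r(H)+\eps/2$. The sequence $\ex(n,H)/n^\alpha$ is unbounded, so infinitely many of its terms are positive and exceed all earlier terms. For each such $n$, condition~\eqref{eq:hyp} holds with $M=\ex(n,H)$, and Theorem~\ref{thm:main} applies.
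\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} also bounds $\ex(G_{n,p},H)$, the largest size of an $H$-free subgraph of the binomial random (hyper)graph. For $p\le1/2$, we have
\[
  \Ex\big[2^{\ex(G_{n,p},H)}\big]\le\sum_{J\in\FnH}2^{|J|}p^{|J|}=Z(2p)\le\exp(2CMp^\theta).
\]
By Markov's inequality, $\ex(G_{n,p},H)=O(Mp^\theta)$ with high probability whenever $Mp^\theta\to\infty$. For bipartite graphs and $p>n^{-1/m_2(H)}$, this is a bound of Jiang and Longbrake~\cite{JL}.

Although we had no use for the balanced supersaturation theorem of~\cite{FMS}, it too follows quickly from Lemma~\ref{lem:cover}. We use a maximal collection of copies of $H$, as in~\cite{CS}.

\begin{proposition}\label{prop:balanced}
In the setting of Theorem~\ref{thm:main}, let $\lambda\in(0,1]$ and $|G|\ge2r^rM\lambda^{\theta-1}$. Then there is a nonempty collection $\cH$ of copies of $H$ in $G$ such that, for each $\ell\in[h]$, every set of $\ell$ edges lies in at most $2^{h+2}\lambda^{\ell-1}|\cH|/|G|$ members of $\cH$.
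\end{proposition}

\begin{proof}
Let $\cH$ be maximal subject to every set $S$ with $1\le|S|\le h$ lying in at most $\lceil\lambda^{|S|-h}\rceil$ of its members. Let $\cS$ consist of the sets that attain this bound. Then $\cH\subseteq\cS$, and by maximality every other copy of $H$ in $G$ contains a member of $\cS$. So $\cS$ is a cover, and
\[
  \frac{|G|}2\le\sum_{S\in\cS}\lambda^{|S|-1}\le\lambda^{h-1}\sum_{S\in\cS}|\{E\in\cH\colon S\subseteq E\}|\le2^h\lambda^{h-1}|\cH|.
\]
Thus $\lceil\lambda^{\ell-h}\rceil\le2\lambda^{\ell-h}\le2^{h+2}\lambda^{\ell-1}|\cH|/|G|$.
\end{proof}

The statement in~\cite{FMS} asks for this conclusion, with the larger constant $2^{2h+3}$, when $\gamma>1$, $\gamma^tM<|G|\le\gamma^{t+1}M$, and $\lambda=M/((t+1)^3|G|)$. In that case $M\lambda^{\theta-1}\le(t+1)^3\gamma^{-\theta t}|G|$, so Proposition~\ref{prop:balanced} applies for all $t\ge t_0(\alpha,\gamma,H)$, as is required there.

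\appendix

\section{A lower bound for the extremal number}\label{sec:appendix}

This appendix proves~\eqref{eq:unbounded} and may be skipped by a reader willing to quote~\cite{BK}. As in~\cite{KKS} and the appendix of~\cite{FMS}, we look for a large independent set in the hypergraph of copies of $H$ in a random graph. Since any unbounded gain suffices, a weak form of the theorem of Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi~\cite{AKPSS} is enough. We prove it by a random greedy procedure in the spirit of~\cite{LW,NV}.

A \emph{cycle} of length $\ell\ge2$ in a hypergraph consists of distinct hyperedges $E_1,\dotsc,E_\ell$ and distinct vertices $x_i\in E_i\cap E_{i+1}$, with indices taken modulo $\ell$.

\begin{lemma}\label{lem:greedy}
For all $h\ge2$ and $Y>0$ there is a $g$ such that the following holds for all large $D$. Every $h$-uniform hypergraph $\cH$ with maximum degree at most $D$ and no cycle of length at most $g$ has an independent set of size at least $YD^{-1/(h-1)}v(\cH)$.
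\end{lemma}

\begin{proof}
Let $y_0=0$ and $y_{t+1}=y_t+\exp(-2(2y_t+1)^{h-1})$. Then $y_t\le t$, and $y_t\to\infty$ since otherwise the increments would be bounded away from zero. Choose $T$ with $y_T\ge Y$, let $g=2T$, and let $D$ be so large that $\eps=D^{-1/(h-1)}$ satisfies $\eps(2T+1)\le1/2$. Place each vertex, independently, in at most one of the sets $W_1,\dotsc,W_T$, choosing each set with probability $\eps$.

We construct independent sets $I_t\subseteq W_1\cup\dotsb\cup W_t$ such that $\Pr(x\in I_t)=\eps y_t$ for every vertex $x$. Then $I_T$ has the required size in expectation. Let $I_0=\emptyset$. Given $I_t$ with $t<T$, call $x\in W_{t+1}$ a \emph{candidate} if no hyperedge through $x$ lies in $I_t\cup W_{t+1}$. We form $I_{t+1}$ by adding to $I_t$ each candidate $x$ whose own independent coin shows heads; this preserves independence. The bias of the coin, which depends only on $x$ and $t$, can be chosen to make $\Pr(x\in I_{t+1})=\eps y_{t+1}$, provided that
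\begin{equation}\label{eq:candidate}
  \Pr(x\text{ is a candidate}\mid x\in W_{t+1})\ge y_{t+1}-y_t.
\end{equation}

To check this, condition on $x\in W_{t+1}$. The hyperedges through $x$ then play no part in the first $t$ rounds. So, for a neighbor $u$ of $x$, the event $u\in I_t\cup W_{t+1}$ is determined by the random choices at the vertices that can be reached from $u$ using at most $t$ hyperedges avoiding $x$. As there are no cycles of length at most $2t+2$, these sets of vertices are disjoint for distinct $u$, and the events are independent. Each has probability at most $\eps(2y_t+1)$, because
\[
  \Pr(u\in I_t\mid x\in W_{t+1})=\Pr(u\in I_t\mid x\notin W_1\cup\dotsb\cup W_t)\le\frac{\eps y_t}{1-t\eps}\le2\eps y_t.
\]
Two hyperedges through $x$ share no other vertex, so the left side of~\eqref{eq:candidate} is at least
\[
  \big(1-\eps^{h-1}(2y_t+1)^{h-1}\big)^D\ge\exp\big(-2(2y_t+1)^{h-1}\big)=y_{t+1}-y_t.\qedhere
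\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:unbounded}]
Since $H$ has a cycle, $m=m_2(H)>1$. Replace $H$ by a minimal subgraph attaining the maximum in the definition of $m_2(H)$, with $v$ vertices and $h$ edges, say. Then $h-1=m(v-2)$, so $h\ge3$, and $e_F-1<m(v_F-2)$ for every $F\subsetneq H$ with $v_F>2$. Fix $Y>0$, take $g$ from Lemma~\ref{lem:greedy}, and fix $L$ so large that the lemma applies with $D=8hL^{h-1}$.

Let $p=Ln^{-1/m}$, and let $\cH$ be the hypergraph whose vertices are the edges of $G_{n,p}$ and whose hyperedges are the copies of $H$ in $G_{n,p}$. Given that an edge is present, its expected degree in $\cH$ is at most $2hn^{v-2}p^{h-1}=D/4$. So the expected number of vertices of $\cH$ with degree above $D$ is at most $p\binom n2/4$.

Call a cycle $E_1,\dotsc,E_\ell$ of $\cH$ \emph{bad} if $\ell\le g$ and $E_\ell\not\subseteq E_1\cup\dotsb\cup E_{\ell-1}$. In any subhypergraph that has a cycle of length at most $g$, a shortest cycle is bad. This is clear if $\ell=2$. If $\ell\ge3$, then $E_\ell$ meets the other hyperedges only in $x_{\ell-1}$ and $x_\ell$, as otherwise there would be a shorter cycle, and $h\ge3$.

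View the hyperedges of a bad cycle as graphs, and let $F_j=E_j\cap(E_1\cup\dotsb\cup E_{j-1})$. Each $F_j$ with $j\ge2$ has an edge, and $2\le e_{F_\ell}<h$. There are $O(1)$ possible intersection patterns, and the expected number of bad cycles with a given pattern is at most
\[
  n^vp^h\prod_{j=2}^\ell n^{v-v_{F_j}}p^{h-e_{F_j}}=O(pn^2)\prod_{j=2}^\ell n^{(e_{F_j}-1)/m-(v_{F_j}-2)}=o(pn^2),
\]
since no exponent in the last product is positive and the one with $j=\ell$ is negative.

Delete from $\cH$ all vertices of degree above $D$ and one vertex from each bad cycle. For large $n$, some outcome leaves an induced subhypergraph with at least $pn^2/4$ vertices, maximum degree at most $D$, and no cycle of length at most $g$. Its independent sets are $H$-free graphs, so Lemma~\ref{lem:greedy} gives
\[
  \ex(n,H)\ge YD^{-1/(h-1)}\cdot\frac{pn^2}{4}=\frac{Y}{4(8h)^{1/(h-1)}}\cdot n^{2-1/m}.
\]
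As $Y$ was arbitrary, \eqref{eq:unbounded} follows.
\end{proof}

\end{document}
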